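\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\wdeg}{\operatorname{wdeg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title[Nilpotent derivatives and weighted points]{Nilpotent partial derivatives, trace identities, and configurations of weighted points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritt asked for the least power of a derivative of $x$ lying in the differential ideal $[x^m]$, and Pogudin answered this for one derivation. For $n$ commuting derivations we show that the exponent for $\partial^\alpha x$ is $(m-1)\prod_i(\alpha_i+1)+1$. We also determine the exponent for $Lx$, where $L$ is a constant coefficient operator, whenever $n\le 3$ or $L$ has order at most $2$. For general operators of higher order in many variables we show that the same formula fails, and we find the correct order of magnitude when $m\ge n$.

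Our proofs regard $L$ as a limit of configurations of weighted points. As a second application, we show that a question of Berele and Catoiu on the trace identities of $k\times k$ diagonal matrices has a negative answer for every $k\ge 14$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $K$ be a field of characteristic zero, and let
$$K\{x\}=K[\partial^\alpha x\mid \alpha\in\mathbb{Z}_{\ge 0}^n]$$
be the ring of differential polynomials for commuting $K$-linear derivations $\partial_1,\ldots,\partial_n$. For $m\ge 2$, the differential ideal $[x^m]$ is generated by all $\partial^\gamma(x^m)$. Every derivative of $x$ is nilpotent modulo this ideal, so to a nonzero operator $L\in K[\partial_1,\ldots,\partial_n]$ we may attach the \emph{exponent}
$$\nu_m(L):=\min\{q\mid (Lx)^q\in[x^m]\}.$$
It is the least $q$ such that $u^m=0$ forces $(Lu)^q=0$ in every commutative differential $K$-algebra.

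For $n=1$, finding $\nu_m(\partial^i)$ is one of the questions at the end of Ritt's book \cite[Appendix]{Ritt}. The ideal $[x^m]$ had been studied by Levi \cite{Levi}, the case $i=2$ was solved by O'Keefe \cite{OKeefe}, and Pogudin \cite{Pogudin} used a model of $K\{x\}/[x^m]$ inside a Grassmann algebra to prove
\begin{equation}\label{ordinary}
\nu_m(\partial^i)=(m-1)(i+1)+1.
\end{equation}
More is now known about this ring for $n=1$ \cite{AP1,AP2}, and truncations of the ideal for $n=2$ are studied in \cite{AS}. To our knowledge the exponents have not been determined for $n\ge 2$.

\begin{exmp}\label{introex}
Let $m=2$. The identity
$$2(\partial_1x)^3=\partial_1x\cdot\partial_1^2(x^2)-\partial_1^2x\cdot\partial_1(x^2)$$
puts $(\partial_1x)^3$ in $[x^2]$. Applying \eqref{ordinary} to $\partial_1x$, we find that the fifth powers of $\partial_1^2x$ and $\partial_1\partial_2x$ lie in $[x^2]$. For $\partial_1^2x$ the fourth power suffices, whereas for $\partial_1\partial_2x$ we will see that it does not. The reason is that a difference quotient converging to $\partial_1^2$ needs three nodes, and one converging to $\partial_1\partial_2$ needs four.
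\end{exmp}

A difference quotient is a finite set of points carrying weights in $K$. The weights sum to zero and blow up as the points collide. We will show that membership in $[x^m]$ is decided by the polynomial relations among the weighted power sums of such configurations. This gives the exponents of all partial derivatives, and of all operators in at most three variables.

The same relations are the trace identities of diagonal matrices with a weighted trace. In the last section we use this to answer a question of Berele and Catoiu.

\subsection{Statement of Results}

\subsubsection{Powers of a partial derivative}

\begin{thm}\label{mainthm}
For all $n\ge 1$, $m\ge 2$ and $\alpha\in\mathbb{Z}_{\ge 0}^n$,
$$\nu_m(\partial^\alpha)=(m-1)\prod_{i=1}^n(\alpha_i+1)+1.$$
Moreover, every product of this many derivatives $\partial^\beta x$ with $\beta\le\alpha$ lies in $[x^m]$.
\end{thm}

The upper bound on $\nu_m(\partial^\alpha)$ also follows by applying \eqref{ordinary} one derivation at a time. What the formula adds is that nothing is lost in doing so. In particular $\nu_m(\partial_1\cdots\partial_n)=2^n(m-1)+1$ is exponential in the order. Our proof does not use \eqref{ordinary}.

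\subsubsection{Arbitrary linear operators}
Let $\rk L$ be the dimension of the space spanned by the symbol $L(\xi_1,\ldots,\xi_n)$ and its partial derivatives of all orders. Let $\br L$, the \emph{border rank}, be the least $r$ such that $L$ is a limit of configurations of $r$ weighted points (Definition \ref{rankdefn}).

\begin{thm}\label{opthm}
Every nonzero $L\in K[\partial_1,\ldots,\partial_n]$ satisfies
$$(m-1)\rk L+1\le \nu_m(L)\le (m-1)\br L+1.$$
Both inequalities are equalities in each of the following cases.
\begin{enumerate}
\item $n\le 3$.
\item $L$ has order at most $2$.
\item $\rk L\le 13$.
\end{enumerate}
\end{thm}

\begin{exmp}
The Laplacian has rank $n+2$, so
$$\nu_m(\partial_1^2+\cdots+\partial_n^2)=(m-1)(n+2)+1.$$
Applying \eqref{ordinary} to each summand only gives the bound $3n(m-1)+1$.
\end{exmp}

We can also treat all derivatives of bounded order together. Put
$$c(n,h):=\binom{n+\lfloor h/2\rfloor}{n}+\binom{n+\lceil h/2\rceil-1}{n}.$$

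\begin{cor}\label{jetcor}
Let $q$ be the least integer such that every product of $q$ derivatives of $x$ of order at most $h$ lies in $[x^m]$. Then
$$(m-1)\,c(n,h)+1\le q\le (m-1)\binom{n+h}{n}+1,$$
and the first inequality is an equality if $n\le 3$.
\end{cor}

\subsubsection{General operators in many variables}
The results above might suggest that $\nu_m(L)=(m-1)\rk L+1$ for all $L$. This is false.

\begin{thm}\label{genthm}
Let $m\ge n\ge 2$ and $h\ge 1$, and put $N=\binom{n+h-1}{h}$. Then all $L$ in a nonempty Zariski open set of homogeneous operators of order $h$ satisfy
$$\left\lfloor\frac{m-1}{n-1}\right\rfloor\left\lfloor\frac{N-1}{3h+2}\right\rfloor<\nu_m(L)\le (m-1)\,2^h\binom{n+h-2}{h-1}+1.$$
\end{thm}

For fixed $h\ge 3$ and large $n$, both sides have order $mn^{h-1}$, while $\rk L\le c(n,h)=O(n^{\lfloor h/2\rfloor})$. For instance, if $h=3$ and $m=n=150$, then $(m-1)\rk L+1\le 44999$ but $\nu_m(L)>52163$. We do not determine the exact exponent of such operators.

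\subsubsection{A question of Berele and Catoiu}
Let $D_k$ be the algebra of $k\times k$ diagonal matrices. Any $w_1,\ldots,w_k\in K$ define a trace $\operatorname{diag}(a_1,\ldots,a_k)\mapsto\sum_j w_ja_j$. A polynomial in traces of monomials is an \emph{absolute trace identity} of $D_k$ if it vanishes on $D_k$ for every choice of weights. One such identity is
$$\Delta_{k+1}:=\det\big(\Tr(u_iv_j)\big)_{1\le i,j\le k+1}.$$
Berele and Catoiu proved that the absolute identities in one variable follow from $\Delta_{k+1}$. They asked whether all absolute identities follow from $\Delta_{k+1}$ and commutativity; see \cite[Question 11]{AIMP}. Argenti, Ioppolo, Marchesi and Pascucci \cite{AIMP} recently related this to secant varieties of Segre varieties and proved it for $k\le 2$.

\begin{thm}\label{tracethm}
The question of Berele and Catoiu has a negative answer. More precisely:
\begin{enumerate}
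\item For every $k\ge 14$, there is an absolute trace identity of $D_k$ in six variables no power of which follows from $\Delta_{k+1}$ and commutativity.
\item If $k\le 13$, then some power of each absolute trace identity of $D_k$ follows from $\Delta_{k+1}$ and commutativity. For identities in at most three variables this holds for all $k$.
\end{enumerate}
\end{thm}

The geometry behind Theorem \ref{tracethm} is not new. It is the link found by Buczy\'nska and Buczy\'nski \cite{BB} between catalecticant minors and smoothable Gorenstein schemes, together with the smoothability results of \cite{Iarrobino,CN,CJN}. Our contribution here is to show that these decide the question. We do not decide whether powers are needed when $3\le k\le 13$.

\section{Weighted configurations and the ideal $[x^m]$}\label{dictionary}
In this section we express the condition $(Lx)^q\in[x^m]$ in terms of weighted points.

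Let $A=K[z_1,\ldots,z_n]$, let $A_d$ be its part of degree $d$, and let $A^*$ be the space of all linear functionals on $A$. Let
$$S=K[p_\beta\mid\beta\in\mathbb{Z}_{\ge 0}^n]$$
be the polynomial ring graded by $\deg p_\beta=1$, and let $p:A\to S$ be the linear map with $p(z^\beta)=p_\beta$. For $F\in S$ and $\phi\in A^*$, we write $F(\phi)$ for the value of $F$ at $p_\beta=\phi(z^\beta)$. These values determine $F$.

Two kinds of functionals concern us. We identify an operator $L$ with the functional $f\mapsto (Lf)(0)$, where $\partial_i$ acts as $\partial/\partial z_i$. A \emph{configuration of $r$ weighted points} is a functional
$$w_1\delta_{y_1}+\cdots+w_r\delta_{y_r},\qquad w_j\in K,\quad y_j\in K^n,$$
where $\delta_y$ is evaluation at $y$. Zero weights and repeated points are allowed. On such a configuration $p_\beta$ is the weighted power sum $\sum_jw_jy_j^\beta$.

\begin{defn}\label{rankdefn}
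Treating the $w_j$ and the coordinates of the $y_j$ as indeterminates, let $P_r$ be the kernel of
$$S\to K[w_1,\ldots,w_r,y_1,\ldots,y_r],\qquad p_\beta\mapsto\sum_{j=1}^rw_jy_j^\beta.$$
The \emph{border rank} $\br\phi$ of $\phi\in A^*$ is the least $r$ such that every element of $P_r$ vanishes at $\phi$. The \emph{rank} $\rk\phi$ is the rank of the bilinear form $(f,g)\mapsto\phi(fg)$ on $A$.
\end{defn}

Note that $P_{r+1}\subset P_r$. The functional $g\mapsto L(z_ig)$ is the operator with symbol $\partial L/\partial\xi_i$, so $\rk L$ agrees with the definition in the introduction. Forming $P_r$ commutes with extending $K$, and $\nu_m$, $\rk$ and $\br$ are unchanged by such an extension. We may therefore assume that $K$ is algebraically closed whenever convenient.

\begin{lem}\label{limitlem}
Let $(\phi_t)_{t\in K}$ be functionals such that $\phi_t(f)$ is a polynomial in $t$ for each $f\in A$. If $\phi_t$ is a configuration of $r$ weighted points for all $t\ne 0$, then $\br\phi_0\le r$.
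\end{lem}
\begin{proof}
For $F\in P_r$, the polynomial $t\mapsto F(\phi_t)$ vanishes at every $t\neq 0$.
\end{proof}

\begin{defn}
The \emph{weight degree} $\wdeg F$ of a nonzero $F\in S$ is the largest degree in $w$ of $F(\phi+w\delta_y)$, over all $\phi\in A^*$ and $y\in K^n$.
\end{defn}

Clearly $\wdeg F\le\deg F$ and $\wdeg(FG)\le\wdeg F+\wdeg G$. The proof of the next proposition describes the dual of $K\{x\}/[x^m]$ by symmetric polynomials vanishing on diagonals. For $n=1$ this description is due to Stoyanovsky and Feigin \cite{SF}.

\begin{prop}\label{criterion}
We have $(Lx)^q\notin[x^m]$ if and only if there is a homogeneous $F\in S$ of degree $q$ with $\wdeg F<m$ and $F(L)\ne 0$.
\end{prop}
\begin{proof}
Regard $A^{\otimes q}$ as the ring of polynomials in $q$ points $y_1,\ldots,y_q\in K^n$. The homogeneous $F\in S$ of degree $q$ correspond bijectively to the symmetric $\Phi\in A^{\otimes q}$, by the rule $F(\phi)=\phi^{\otimes q}(\Phi)$. We have
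$$F(\phi+w\delta_y)=\sum_{j=0}^q\binom{q}{j}w^j\,\phi^{\otimes (q-j)}\big(\Phi(\underbrace{y,\ldots,y}_{j},\,\cdot\,,\ldots,\,\cdot\,)\big).$$
Each restriction of $\Phi$ on the right is symmetric in its remaining arguments, so it is zero if all $\phi^{\otimes(q-j)}$ kill it. Hence $\wdeg F<m$ if and only if
\begin{equation}\label{diagonal}
\Phi(y,\ldots,y,y_{m+1},\ldots,y_q)=0
\end{equation}
identically, where the condition is empty for $q<m$.

Pair the differential polynomials of degree $q$ with the symmetric $\Phi$ by
$$\langle\partial^{\alpha_1}x\cdots\partial^{\alpha_q}x,\Phi\rangle=(\partial^{\alpha_1}\otimes\cdots\otimes\partial^{\alpha_q})(\Phi),\qquad \alpha_1,\ldots,\alpha_q\in\mathbb{Z}_{\ge0}^n.$$
This is $\alpha_1!\cdots\alpha_q!$ times the coefficient of $y_1^{\alpha_1}\cdots y_q^{\alpha_q}$ in $\Phi$. Both spaces are graded by $\alpha_1+\cdots+\alpha_q$ with finite-dimensional pieces, and the pairing is perfect on each piece.

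The degree $q$ part of $[x^m]$ is zero if $q<m$. Otherwise it is spanned by the graded elements
$$\partial^\gamma(x^m)\prod_{i>m}\partial^{\alpha_i}x=\sum_{\alpha_1+\cdots+\alpha_m=\gamma}\frac{\gamma!}{\alpha_1!\cdots\alpha_m!}\prod_{i=1}^q\partial^{\alpha_i}x.$$
The pairing of this element with $\Phi$ is $\gamma!\prod_{i>m}\alpha_i!$ times the coefficient of $y^\gamma\prod_{i>m}y_i^{\alpha_i}$ on the left side of \eqref{diagonal}. So the annihilator of the degree $q$ part of $[x^m]$ consists of the $\Phi$ satisfying \eqref{diagonal}.

By duality in each graded piece, an element of degree $q$ lies outside $[x^m]$ exactly when it pairs nontrivially with such a $\Phi$. Since $\langle(Lx)^q,\Phi\rangle=F(L)$, the proposition follows.
\end{proof}

\section{Two bounds for the exponent}
In this section we prove the inequalities of Theorem \ref{opthm} and deduce Theorem \ref{mainthm}. The upper bound is the pigeonhole argument by which prolongations vanish on secant varieties \cite{SS}. The lower bound uses Hankel determinants, which appear for $n=1$ and $m=2$ in \cite{AP2}.

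\begin{prop}\label{boundprop}
For nonzero $L$ we have $(m-1)\rk L<\nu_m(L)\le(m-1)\br L+1$. In particular $\rk L\le\br L$.
\end{prop}
\begin{proof}
Suppose that $\br L\le r$ and $q>(m-1)r$. Let $F$ be homogeneous of degree $q$ with $\wdeg F<m$. The polynomial
$$F(w_1\delta_{y_1}+\cdots+w_r\delta_{y_r})$$
is homogeneous of degree $q$ in the weights, and has degree at most $m-1$ in each of them. It is therefore zero. Thus $F\in P_r$ and $F(L)=0$. By Proposition \ref{criterion}, $(Lx)^q\in[x^m]$.

Now let $r=\rk L$. Choose $a_1,\ldots,a_r\in A$ forming a basis modulo the radical of the form $L(fg)$, and put
$$H=\det\big(p(a_ia_j)\big)_{1\le i,j\le r}\in S.$$
Then $H$ is homogeneous of degree $r$ and $H(L)\ne 0$. Adding $w\delta_y$ to a functional changes the matrix by $w\,(a_i(y)a_j(y))_{i,j}$, which has rank at most one. Hence $\wdeg H\le 1$. Proposition \ref{criterion} applied to $H^{m-1}$ shows that $(Lx)^{(m-1)r}\notin[x^m]$.
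\end{proof}

The next lemma is the usual approximation by finite differences; compare the bound on the border rank of monomials in \cite{LT}.

\begin{lem}\label{gridlem}
Let $B\subset\mathbb{Z}_{\ge 0}^n$ be a finite set such that $\gamma\le\beta\in B$ implies $\gamma\in B$. Then every $L=\sum_{\beta\in B}c_\beta\partial^\beta$ has $\br L\le|B|$. Consequently $[x^m]$ contains every product of $(m-1)|B|+1$ derivatives $\partial^\beta x$ with $\beta\in B$.
\end{lem}
\begin{proof}
For $\beta\in B$ and $t\ne 0$, put
$$\phi_{\beta,t}=t^{-|\beta|}\sum_{\gamma\le\beta}(-1)^{|\beta|-|\gamma|}\binom{\beta}{\gamma}\delta_{t\gamma}.$$
Its value on $z^\mu$ is a constant multiple of $t^{|\mu|-|\beta|}$. The constant is zero unless $\mu\ge\beta$, and it is $\beta!$ for $\mu=\beta$. So the family extends polynomially to $t=0$, with $\phi_{\beta,0}=\partial^\beta$. Since $\sum_\beta c_\beta\phi_{\beta,t}$ is supported on $tB$, Lemma \ref{limitlem} gives the first claim.

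The second claim follows from Proposition \ref{boundprop}. Indeed, in characteristic zero a product of $q$ elements of a vector space is a linear combination of $q$th powers of elements of that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $B=\{\beta\mid\beta\le\alpha\}$, so that $|B|=\prod_i(\alpha_i+1)$. The derivatives of $\xi^\alpha$ span the monomials $\xi^\beta$ with $\beta\in B$. Thus $\rk\partial^\alpha=|B|$, and Proposition \ref{boundprop} gives $\nu_m(\partial^\alpha)>(m-1)|B|$. Lemma \ref{gridlem} gives the rest.
\end{proof}

\section{Operators for which the bounds agree}
In this section we finish the proof of Theorem \ref{opthm} and prove Corollary \ref{jetcor}. We take $K$ algebraically closed.

\subsection{Operators of order at most two}
\begin{lem}\label{secondlem}
If $L\neq 0$ has order at most $2$, then $\br L=\rk L$.
\end{lem}
\begin{proof}
This is clear if $L$ is a constant. Otherwise, let $s\ge 0$ be the rank of the quadratic part of $L$. The derivatives of the symbol span a space containing the symbol, the constants, and $s$ polynomials of degree one with independent linear parts. Hence $\rk L\ge s+2$.

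Write $\partial_v$ for the derivative in the direction $v$. If $v_1,\ldots,v_s$ are independent and $v_0=-v_1-\cdots-v_s$, then the quadratic form $\sum_{j=0}^s\partial_{v_j}^2$ has rank $s$. All quadratic forms of rank $s$ are equivalent, so we can choose such vectors, along with $b\in K^n$ and $c\in K$, for which
$$L=\frac12\sum_{j=0}^s\partial_{v_j}^2+(s+1)\partial_b+c.$$
Consider the configuration of $s+2$ weighted points
$$\phi_t=c\,\delta_0+t^{-2}\sum_{j=0}^s\big(\delta_{tv_j+t^2b}-\delta_0\big).$$
By Taylor's formula and $\sum_jv_j=0$, each $\phi_t(f)$ is a polynomial in $t$ with constant term $L(f)$. Lemma \ref{limitlem} gives $\br L\le s+2\le\rk L$.
\end{proof}

\subsection{Smoothable schemes}
For $\phi\in A^*$ of finite rank, let
$$I_\phi=\{f\in A\mid\phi(fA)=0\},\qquad Z_\phi=\Spec A/I_\phi.$$
Then $Z_\phi$ has length $\rk\phi$. A finite $K$-algebra is Gorenstein exactly when it has a functional $\phi$ for which the form $\phi(fg)$ is nondegenerate. So the $Z_\phi$ are precisely the finite Gorenstein subschemes of $\mathbb{A}^n$.

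A subscheme of length $r$ is \emph{smoothable} if it lies in the closure of the locus of reduced subschemes in $\Hilb^r(\mathbb{A}^n)$. The following is an affine version of a criterion from \cite{BB}, and we include a proof.

\begin{prop}\label{smoothprop}
Let $\rk\phi=r$. Then $\br\phi\le r$ if and only if $Z_\phi$ is smoothable.
\end{prop}
\begin{proof}
Over the variety of smoothable subschemes of length $r$, consider the vector bundle whose fiber at $\Spec A/I$ is $(A/I)^*$. Each $F\in S$ defines a regular function on its total space. If $F\in P_r$, this function vanishes over the dense set of reduced subschemes, hence everywhere. So $\br\phi\le r$ when $Z_\phi$ is smoothable.

Conversely, suppose $P_r$ vanishes at $\phi$. Choose $a_1,\ldots,a_r\in A$ giving a basis of $A/I_\phi$, and put $G=(p(a_ia_j))_{i,j}$. Since $\det G$ is nonzero at $\phi$, the functional $\phi$ defines a $K$-point of
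$$R=(S/P_r)[1/\det G].$$
This ring is a subring of the field $\Omega=K(w_1,\ldots,w_r,y_1,\ldots,y_r)$. Extend $p$ to an $R$-linear map $R\otimes A\to R$, and let
$$I=\{f\in R\otimes A\mid p(fa_i)=0\text{ for }1\le i\le r\}.$$
As $G$ is invertible over $R$, we have $R\otimes A=I\oplus\bigoplus_iRa_i$, and this decomposition is compatible with base change.

Over $\Omega$ we have $G=V\operatorname{diag}(w_1,\ldots,w_r)V^T$ with $V=(a_i(y_j))_{i,j}$, so $V$ is invertible. From $p(fa_i)=\sum_jV_{ij}w_jf(y_j)$ we see that $f\in I$ if and only if $f$ vanishes at $y_1,\ldots,y_r$. Thus $I$ is an ideal whose quotient is free of rank $r$, and it defines a morphism $\Spec R\to\Hilb^r(\mathbb{A}^n)$. The generic point maps into the locus of reduced subschemes, and $\phi$ maps to $Z_\phi$. Hence $Z_\phi$ is smoothable.
\end{proof}

We use the following known results.

\begin{thm}\label{knownthm}
\leavevmode
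\begin{enumerate}
\item Over an algebraically closed field of characteristic zero, a finite Gorenstein subscheme of $\mathbb{A}^n$ is smoothable if $n\le 3$ (see \cite{CN} and \cite[Section 6]{BB}), or if its length is at most $13$ \cite[Theorem A]{CJN}.
\item For every $k\ge 14$ there is a Gorenstein subscheme of $\mathbb{A}^6_{\mathbb{C}}$ of length $k$ which is not smoothable (\cite{Iarrobino}; see \cite[Section 6]{BB}).
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{opthm}]
The inequalities are Proposition \ref{boundprop}, so it remains to check that $\br L\le\rk L$ in the three cases. Case (2) is Lemma \ref{secondlem}. In cases (1) and (3) the scheme $Z_L$ is smoothable by Theorem \ref{knownthm}(1), and Proposition \ref{smoothprop} applies.
\end{proof}

\subsection{All derivatives of bounded order}
The next lemma is standard in the theory of compressed algebras \cite{Iarrobino}.

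\begin{lem}\label{maxranklem}
The largest rank of an operator of order at most $h$ is $c(n,h)$.
\end{lem}
\begin{proof}
If $L$ has order at most $h$, then $L(z^{\beta+\gamma})=0$ whenever $|\beta|>\lfloor h/2\rfloor$ and $|\gamma|\ge\lceil h/2\rceil$. So the nonzero entries of the matrix $(L(z^{\beta+\gamma}))_{\beta,\gamma}$ are covered by $c(n,h)$ rows and columns, and $\rk L\le c(n,h)$.

Now take $L=\sum_{|\beta|=h}\partial^\beta$, whose rank may be computed over $\mathbb{Q}$. On forms $f$ of degree $h$ we have
$$L(f)=\int_{\mathbb{R}_{\ge 0}^n}f(z)\,e^{-z_1-\cdots-z_n}\,dz.$$
If $f$ is a nonzero rational form of degree $i\le h/2$, then $L\big(f^2(z_1+\cdots+z_n)^{h-2i}\big)>0$. Hence the pairing between $A_i$ and $A_{h-i}$ has rank $\dim A_i$, and
$$\rk L=\sum_{i=0}^h\dim A_{\min(i,h-i)}=c(n,h).$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{jetcor}]
As in Lemma \ref{gridlem}, products are linear combinations of powers, so $q$ is the maximum of $\nu_m(L)$ over nonzero $L$ of order at most $h$. The lower bound, and equality for $n\le 3$, follow from Theorem \ref{opthm} and Lemma \ref{maxranklem}. The upper bound is Lemma \ref{gridlem} with $B=\{\beta\mid|\beta|\le h\}$.
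\end{proof}

\section{General operators in many variables}
In this section we prove Theorem \ref{genthm}. A dimension count produces polynomials whose ratio of degree to weight degree is much larger than that of the Hankel determinants used above.

\begin{lem}\label{countlem}
Let $n\ge 2$, $N=\dim A_h$, and $1\le q\le(N-1)/(3h+2)$. Then there is a nonzero homogeneous $F\in K[p_\beta\mid|\beta|=h]$ of degree $q$ with $\wdeg F<n$.
\end{lem}
\begin{proof}
If $q<n$, any nonzero $F$ of degree $q$ will do. Otherwise, by \eqref{diagonal} we need a nonzero symmetric $\Phi\in A_h^{\otimes q}$ which vanishes when its first $n$ arguments coincide. Setting these arguments equal is a linear map
$$(A_h^{\otimes q})^{\mathfrak{S}_q}\to A_{hn}\otimes(A_h^{\otimes(q-n)})^{\mathfrak{S}_{q-n}}.$$
The ratio of the dimensions of the two spaces of symmetric tensors is
$$\binom{N+q-1}{q}\Big/\binom{N+q-n-1}{q-n}=\prod_{j=q-n+1}^q\Big(1+\frac{N-1}{j}\Big)\ge(3h+3)^n.$$
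On the other hand,
$$\dim A_{hn}=\binom{hn+n-1}{n-1}\le\binom{(h+1)n}{n}\le\big(e(h+1)\big)^n<(3h+3)^n.$$
So the map has a nonzero kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Put $q=\lfloor(N-1)/(3h+2)\rfloor$ and $\ell=\lfloor(m-1)/(n-1)\rfloor$. The lower bound is trivial if $q=0$. Otherwise take $F$ from Lemma \ref{countlem}. The $p_\beta$ with $|\beta|=h$ are coordinates on the space of homogeneous operators of order $h$, so $F(L)\ne 0$ on a nonempty open set. Since $\wdeg F^\ell\le\ell(n-1)<m$, Proposition \ref{criterion} shows that $(Lx)^{\ell q}\notin[x^m]$ for these $L$.

For the upper bound, write $L=\sum_{|\beta|=h-1}\partial^\beta\partial_{v_\beta}$ for suitable vectors $v_\beta$. There are $\binom{n+h-2}{h-1}$ summands, each of the form $\partial_{v_1}\cdots\partial_{v_h}$. Such a product is the value at $t=0$ of the polynomial family
$$t^{-h}\sum_{T\subset\{1,\ldots,h\}}(-1)^{h-|T|}\,\delta_{t\sum_{i\in T}v_i}.$$
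Adding these families, Lemma \ref{limitlem} gives $\br L\le 2^h\binom{n+h-2}{h-1}$. We conclude by Proposition \ref{boundprop}.
\end{proof}

\section{Trace identities of diagonal matrices}
In this section we prove Theorem \ref{tracethm}. We follow the conventions of \cite{AIMP}, in which $\Tr(1)$ is an indeterminate.

Modulo commutativity, the ring of pure trace polynomials in $z_1,\ldots,z_n$ is $S$, with $\Tr(f)=p(f)$. Let $J_k\subset S$ be the ideal generated by the determinants
$$\det\big(p(a_ib_j)\big)_{1\le i,j\le k+1},\qquad a_i,b_j\in A.$$
A functional is a zero of $J_k$ exactly when its rank is at most $k$.

\begin{lem}\label{tracelem}
The absolute trace identities of $D_k$ in $z_1,\ldots,z_n$ form the ideal $P_k$. Those which follow from $\Delta_{k+1}$ and commutativity form the ideal $J_k$.
\end{lem}
\begin{proof}
Given $n$ diagonal matrices, let $y_j\in K^n$ list their $j$th diagonal entries. For the trace with weights $w_1,\ldots,w_k$, the value of $\Tr(z^\beta)$ is $\sum_jw_jy_j^\beta$. This proves the first claim.

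The consequences of $\Delta_{k+1}$ are obtained by substituting trace polynomials for its variables, multiplying by trace polynomials, adding, and taking traces. The identity $\Delta_{k+1}$ is multilinear, and traces may be pulled out of traces. So every pure consequence is a combination of determinants $\det(\Tr(a_ib_j))$, with monomials $a_i,b_j$ and pure trace coefficients. If the consequence involves only $z_1,\ldots,z_n$, we may set all other variables to zero in this expression, so it lies in $J_k$. Conversely, each generator of $J_k$ is obtained from $\Delta_{k+1}$ by substitution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tracethm}]
For (1), Theorem \ref{knownthm}(2) provides a functional $\phi$ of rank $k$ on $\mathbb{C}[z_1,\ldots,z_6]$ such that $Z_\phi$ is not smoothable. By Proposition \ref{smoothprop}, some $F\in P_k$ has $F(\phi)\ne 0$. Since $P_k$ is defined over $\mathbb{Q}$, we may take $F$ to have rational coefficients. The ideal $J_k$ vanishes at $\phi$, so it contains no power of $F$. This remains true after extending scalars from $\mathbb{Q}$ to $K$. Lemma \ref{tracelem} now gives (1).

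For (2), let $F\in P_k$, and suppose that $k\le 13$ or $n\le 3$. We must show that $F$ lies in every prime $\mathfrak{p}\supset J_k$. Let $\Omega$ be an algebraic closure of the fraction field of $S/\mathfrak{p}$. The images of the $p_\beta$ define a functional $\phi$ on $\Omega[z_1,\ldots,z_n]$ of rank at most $k$. By Theorem \ref{knownthm}(1) and Proposition \ref{smoothprop} over $\Omega$, we have $\br\phi\le k$. Thus $F(\phi)=0$, which says that $F\in\mathfrak{p}$.
\end{proof}

\begin{rmk}
For $k\ge 24$ the negative answer needs no Hilbert schemes. Put $n=\lfloor k/2\rfloor-1\ge 11$. After substituting $w_j=u_j^3$, the $\binom{n+2}{3}$ cubic power sums $\sum_jw_jy_j^\beta$ become polynomials in the $nk$ coordinates of the vectors $u_jy_j$. Since
$$nk\le n(2n+3)<\binom{n+2}{3},$$
they satisfy a nonzero relation $F$. This is an absolute identity of $D_k$ involving only the traces $\Tr(z_az_bz_c)$. Choose a homogeneous cubic operator $L$ with $F(L)\ne 0$. By Lemma \ref{maxranklem} its rank is at most $2n+2\le k$, so $J_k$ vanishes at $L$ and contains no power of $F$.
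\end{rmk}

\begin{thebibliography}{AIMP26}

\bibitem[AP24a]{AP1}
R.~Ait El Manssour and G.~Pogudin, \emph{Multiplicity structure of the arc space of a fat point}, Algebra Number Theory \textbf{18} (2024).

\bibitem[AP24b]{AP2}
R.~Ait El Manssour and G.~Pogudin, \emph{Wronskians form the inverse system of the arcs of a double point}, preprint (2024).

\bibitem[AS23]{AS}
R.~Ait El Manssour and A.-L.~Sattelberger, \emph{Combinatorial differential algebra of $x^p$}, J. Symbolic Comput. \textbf{114} (2023).

\bibitem[AIMP26]{AIMP}
S.~Argenti, A.~Ioppolo, S.~Marchesi and E.~Pascucci, \emph{Absolute trace identities and secant varieties}, arXiv:2612.39616 (2026).

\bibitem[BB14]{BB}
W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[CJN15]{CJN}
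G.~Casnati, J.~Jelisiejew and R.~Notari, \emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory \textbf{9} (2015).

\bibitem[CN09]{CN}
G.~Casnati and R.~Notari, \emph{On the Gorenstein locus of some punctual Hilbert schemes}, J. Pure Appl. Algebra \textbf{213} (2009).

\bibitem[Iar84]{Iarrobino}
A.~Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984).

\bibitem[LT10]{LT}
J.~M.~Landsberg and Z.~Teitler, \emph{On the ranks and border ranks of symmetric tensors}, Found. Comput. Math. \textbf{10} (2010).

\bibitem[Lev42]{Levi}
H.~Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. \textbf{51} (1942).

\bibitem[O'K60]{OKeefe}
K.~B.~O'Keefe, \emph{A property of the differential ideal $[y^p]$}, Trans. Amer. Math. Soc. \textbf{94} (1960).

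\bibitem[Pog14]{Pogudin}
G.~A.~Pogudin, \emph{Primary differential nil-algebras do exist}, Moscow Univ. Math. Bull. \textbf{69} (2014).

\bibitem[Rit50]{Ritt}
J.~F.~Ritt, \emph{Differential Algebra}, Amer. Math. Soc. Colloq. Publ. \textbf{33}, 1950.

\bibitem[SS09]{SS}
J.~Sidman and S.~Sullivant, \emph{Prolongations and computational algebra}, Canad. J. Math. \textbf{61} (2009).

\bibitem[SF94]{SF}
A.~V.~Stoyanovsky and B.~L.~Feigin, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994).

\end{thebibliography}

\end{document}
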